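\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\ent}{in}
\DeclareMathOperator{\ext}{out}

\title[The sharp comparison of graphs and loopless digraphs]{The sharp comparison of graphs and loopless digraphs\\ with a given degree sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G(d)$ count the simple graphs with degree sequence $d$, on $n$ vertices and with $M$ edges, and let $D(d)$ count the loopless digraphs whose in- and out-degrees both equal $d$. We prove that $G(d)\ge cM^{-1/4}\sqrt{D(d)}$ for every graphical $d$, with $c>0$ absolute. The exponent $1/4$ is optimal. This is the sharp form of a conjecture of Mehrdad, whose theorem loses a factor $\exp(O(n\log n\log(2+M/n)))$. In fact $M$ can be replaced by one plus the splittance of $d$. The proof writes $G^2/D$ as the probability that all trails of a random Eulerian digraph are even, and compares these trails with the cycles of a uniform permutation.

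As a consequence, a uniformly random graph with strictly graphical degrees is cut-close to its $\beta$-model as soon as the average degree tends to infinity.
\end{abstract}

\maketitle

\section{Introduction}

A loopless digraph has twice as many free entries as a graph, so one expects the number of graphs with given degrees to be about the square root of the number of digraphs. Mehrdad \cite[Thm.~1.2]{Meh26} proved that every graphical sequence satisfies
\[
G(d)\ge\sqrt{D(d)}\,\exp\big(-Cn\log n\log(2+M/n)\big).
\]
The main conjecture of that paper is that the factor $\log n$ can be deleted. A much stronger ``sharp form'', $G\ge cM^{-1/4}\sqrt D$, is listed as an open problem in \cite[\S1.3]{Meh26}. We prove the sharp form, with no hypothesis on the degrees.

\subsection{Setup}
Let $d_1\ge\dots\ge d_n\ge0$ be graphical and $M=\frac12\sum d_i$. We write $G=G(d)$ and $D=D(d)$ for the two counts. Digraphs may have $2$-cycles but no repeated arcs. Put
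\[
s_k=k(k-1)-\sum_{i\le k}d_i+\sum_{i>k}d_i,\qquad \sigma(d)=\tfrac12\min_{0\le k\le n}s_k .
\]
The number $\sigma(d)$ is the \emph{splittance} of Hammer and Simeone \cite{HS81}: the least number of edges to add or delete to turn a realization of $d$ into a split graph. Taking $k=0$ shows that $\sigma(d)\le M$.

\subsection{Main results}

\begin{theorem}\label{thm:main}
There is an absolute constant $c_0>0$ such that, for every graphical $d$,
\[
c_0\,(1+\sigma(d))^{-1/4}\sqrt{D(d)}\ \le\ G(d)\ \le\ \sqrt{D(d)} .
\]
In particular $G(d)\ge c_0(2M)^{-1/4}\sqrt{D(d)}$ whenever $M\ge1$.
\end{theorem}

The lower bound is the new part. It is attained up to the constant by perfect matchings (Section~\ref{sec:checks}). Let $\pi(d)$ be the probability that the maximum-entropy $\beta$-model of $d$ has degrees exactly $d$.

\begin{corollary}\label{cor:main}
Conjecture~1.1 of \cite{Meh26} holds. For graphical $d$ with all $d_i\ge1$,
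\[
\pi(d)\ge c_0(2M)^{-1/4}(7e)^{-n/2}\prod_i(1+d_i)^{-1/2}.
\]
If $d=d^{(n)}$ is strictly graphical and $M/n\to\infty$, then the cut distance between a uniformly random graph with degrees $d$ and the edge-probability matrix of its $\beta$-model is $o(M/n^2)$ in probability.
\end{corollary}

The last statement was known for $M\gg n\log n\log(2+M/n)$ \cite[Thm.~1.4]{Meh26}. The proof of Theorem~\ref{thm:main} is organized as follows.
\begin{center}\small
\begin{tabular}{@{}ll@{}}
\toprule
Result & Content\\
\midrule
Lemma~\ref{lem:cut} & a cut into high and low degrees with $O(1+\sigma)$ defects\\
Lemma~\ref{lem:rich} & every defect on a large side can be switched with many others\\
Prop.~\ref{prop:perm} & restricted permutations of $m$ points have only even cycles with probability $\ge c/\sqrt m$\\
Prop.~\ref{prop:two} & two large sides are well connected, so this price is paid only once\\
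Props.~\ref{prop:small}, \ref{prop:bounded} & one small side; bounded splittance\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Relation to earlier work}
In \cite[Thm.~7.1]{Meh26} the sharp form is derived from asymptotic enumeration when $d_{\max}=o(M^{1/4})$. For dense tame sequences that paper obtains a loss $e^{O(n\log n)}$, both directly and from \cite{BH13}. We use no asymptotic enumeration. The recent mixing theorems for switch chains \cite{FQW26,OAI26} also cover arbitrary degrees, but they concern sampling and are not used here.

Colouring closed trails alternately and merging the odd ones is the method of \cite[\S9]{Meh26}. The upper bound in Theorem~\ref{thm:main} also follows from the inequality of Borb\'enyi and Csikv\'ari between half graphs and Eulerian orientations \cite{BC20,CI19}. We use switchings in the manner of McKay \cite{McK85}, and stable polynomials in the manner of Borcea, Br\"and\'en and Liggett \cite{BBL09}. The exponent $1/4$ comes from exchanging two paths at the first opportunity, an adaptation of the Lindstr\"om--Gessel--Viennot involution \cite{GV85}.

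\section{Notation and tools}

Throughout, $\omega$ is uniform among the $D$ digraphs. We put $p_{uv}=\Pr[u\to v]$, which equals $p_{vu}$ by reversal. $D(r,r')$ counts loopless digraphs with out-degrees $r$ and in-degrees $r'$, and $e_u$ is a unit vector. The letter $C$ denotes absolute constants unless other dependence is stated. All $o(1)$ terms are uniform in $d$.

\paragraph{Switchings.}
To \emph{switch} $u\to v$ with $y\to y'$ is to replace them by $u\to y'$ and $y\to v$. A random rule has \emph{congestion} at most $\lambda$ if it maps the probability measure, restricted to its inputs, to a measure bounded by $\lambda\Pr$. For equally likely objects the congestion is at most $r/f$ if each input has at least $f$ equally likely options and each output arises in at most $r$ ways. Congestions multiply under composition.

\paragraph{Balancing.}
Suppose one $0$-$1$ vector has a larger sum than another. Choose uniformly a position where the first is $1$ and the second is $0$, and exchange these entries. This classical move has congestion at most $1$, since there are at most as many ways to undo it as to make it.

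\paragraph{Real stability.}
A real polynomial is \emph{stable} if it is zero or has no zero with all variables in the open upper half-plane. We use the following facts from \cite[\S2]{Wag11}. Stability is preserved by products, real specializations and differentiation, hence by extracting a coefficient in one variable. If $f_0(t)+zf_1(t)$ is stable, then any two nonzero real specializations of $z$ have real, interlacing zeros. If $g$ is stable then so is $g+w\,\partial_zg$, because $\operatorname{Im}(\partial_zg/g)\le0$. So we may also keep just two consecutive powers of a variable, up to positive factors. By extraction and Newton's inequalities, the coefficients of a homogeneous stable polynomial with nonnegative coefficients satisfy
\begin{equation}\label{eq:lc}
a_\gamma^2\ge a_{\gamma+e_u-e_v}\,a_{\gamma-e_u+e_v}.
\end{equation}
For a set $H$ of ordered pairs, the coefficients of the stable polynomial $F_H=\prod_{(i,j)\in H}(z_i+y_j)$ count the subdigraphs of $H$ with given degrees.

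\begin{lemma}[Neighbourhood counts]\label{lem:SR}
Let $Y$ be the number of out-neighbours, or of in-neighbours, of $u$ in a fixed set $W$. Then $Y$ is distributed as a sum of independent Bernoulli variables. This remains true after conditioning on the presence or absence of one arc, and such conditioning changes $\E Y$ by at most $2$.
\end{lemma}
\begin{proof}
Consider out-neighbours, and let $H$ consist of all pairs of distinct vertices. In $F_H$ replace $z_u$ by $t$ in the factors $z_u+y_j$ with $j\in W$, and by $1$ elsewhere. Extracting the appropriate coefficient in every other variable leaves the generating function of $Y$, since homogeneity fixes the out-degree of $u$. It is real-rooted, which proves the first claim.

To condition on an arc $(i,j)$ with $0<p_{ij}<1$, omit it from $H$ and keep the two relevant powers of $z_i$ and of $y_j$. For $i\ne u$ this gives a stable $f(t,z,y)$, affine in each of $z$ and $y$, in which the monomials $z$ and $y$ carry the two conditional generating functions. For $z,y>0$ the polynomial $f(\cdot,z,y)$ defines a law. Its mean is $\sum_k(1+r_k)^{-1}$, where the $-r_k$ are its zeros. By interlacing, changing one of $z,y$ changes this mean by at most $1$. Passing to limits, the two conditional means differ by at most $2$. For $i=u$ there is no variable $z$, and the arc itself contributes at most $1$.
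\end{proof}

Chernoff's bounds therefore apply to all these counts. The next lemma is a standard path exchange; compare \cite{JSV04}.

\begin{lemma}[Path exchange]\label{lem:four}
With $Z_{uv}=D(d-e_u,d-e_v)/D$,
\[
D(d-e_u-e_{u'},\,d-e_v-e_{v'})/D\le Z_{uv}Z_{u'v'}+Z_{uv'}Z_{u'v}.
\]
\end{lemma}
\begin{proof}
View a digraph counted on the left and one counted by $D$ as bipartite graphs. Give the first one four labelled pendant edges that make up its missing degrees. At each vertex, pair uniformly the edges lying only in the first graph with those lying only in the second. The alternating trail from the pendant edge at $u$ ends at the pendant edge at $v$ or $v'$. Exchanging the two graphs along this trail is reversible and preserves the number of pairings.
\end{proof}

\section{Defects and the choice of a cut}

Cut the vertices into two \emph{sides} $A=\{1,\dots,k\}$ and $B=\{k+1,\dots,n\}$. The \emph{defect digraph} $I$ consists of the arcs of $\omega$ inside $B$, and of the pairs $a\to a'$ inside $A$ for which $a'\to a$ is not an arc of $\omega$. Write $m_S$ for the number of defects on side $S$, and $I_v^\pm$ for the out- and in-degrees in $I$. Counting degrees gives $m_A+m_B=s$, where $s=s_k$ is even. The tail and head of a defect are its \emph{out-stub} and \emph{in-stub}. A defect is \emph{single} if its reverse is not a defect.

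For $a\in A$ and $b\in B$, the pair $ab$ is \emph{owned} by $a$ in layer $+$ if $b\to a$ is an arc, and by $a$ in layer $-$ if $a\to b$ is an arc. Otherwise it is owned by $b$ in that layer. Put $\rho_a=d_a-k+1$ and $\rho_b=k-d_b$. The degree constraints say exactly that each $v$ owns
\[
o_v^\pm=\rho_v+I_v^\pm
\]
pairs in layer $\pm$. Let $\beta(x)$ be the coefficient of $z^{\rho+x}$ in $\prod_{a,b}(z_a+z_b)$. It counts the assignments in which each $v$ owns $\rho_v+x_v$ pairs. Then
\begin{equation}\label{eq:DG}
D=\sum_I\beta(I^+)\beta(I^-),\qquad G=\sum_F\beta(\deg F),
\end{equation}
where $I$ runs over loopless digraphs and $F$ over simple graphs, with no edge between the sides. Complementing and reversing $\omega$ exchanges the roles of $A$ and $B$, so we treat the sides alike. We write $(S,T)$ for either ordering of them.

Order each side by distance from the cut, so that $\rho$ is nondecreasing. By balancing,
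\begin{equation}\label{eq:spread}
\beta(x+e_u)\le\beta(x+e_{u'})\qquad\text{if $x\ge0$, $x_{u'}=0$, and $u'$ precedes $u$ on the same side.}
\end{equation}
Put $\mu_v=\E I_v^\pm$, $\nu_v=\E o_v^\pm$ and $\zeta(x,y)=D^{-1}\sum_I\beta(I^++x)\beta(I^-+y)$. For $u,v\in B$ we have $\zeta(e_u,e_v)=Z_{uv}$.

\begin{lemma}[A balanced cut]\label{lem:cut}
There is a cut with the following properties on each side $S$.
\begin{enumerate}[label=(\alph*)]
\item Every ordered pair in $S$ is a defect with probability at most $\frac12$.
\item $\zeta(e_u,e_v)\le2$ and $\zeta(e_u+e_{u'},e_v+e_{v'})\le8$ for all $u,u',v,v'\in S$, distinct or not.
\item $\mu_u^2\,\Pr[m_S\le m]\le Cm$ for $u\in S$ and $m\ge1$. In particular $\mu_u\le C\sqrt s$.
\item $2\sigma(d)\le s\le C(1+\sigma(d))$.
\end{enumerate}
\end{lemma}
\begin{proof}
First, $p_{uv}\ge p_{uv'}$ for $v<v'$, both different from $u$. If $d_v=d_{v'}$ this is symmetry. Otherwise replace $u\to v'$ by an absent $u\to v$, and balance the in-neighbourhoods of $v$ and $v'$ outside $\{u,v,v'\}$.

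Let $l$ be the largest index with $p_{l-1,l}>\frac12$, or $l=1$ if there is none. Then $p_{uv}>\frac12$ for distinct $u,v\le l$, and $p_{uv}\le\frac12$ for distinct $u,v\ge l$. Put the vertices before $l$ in $A$ and those after $l$ in $B$. Put $l$ in $B$ if $Z_{ll}\le1$. Otherwise put it in $A$; then $D(d+e_l,d+e_l)\le D$ by \eqref{eq:lc}. This gives (a), and $\zeta(e_l,e_l)\le1$.

For distinct $u,v\ge l$, let $q_i$ count the digraphs with degrees $(d-ie_u,d-ie_v)$ that avoid $u\to v$. Then $D=q_0+q_1$, $q_1\le q_0$, and $q_0q_2\le q_1^2$ by \eqref{eq:lc}. So $Z_{uv}=(q_1+q_2)/D\le1$. Next take $u>l$ and a digraph counted by $Z_{uu}$. Outside $\{u,l\}$, the vertex $l$ has more in-neighbours than $u$, unless $u\to l$ is present and $l\to u$ is absent. In that case $l$ has more out-neighbours. Balancing gives $Z_{uu}\le Z_{ul}+Z_{lu}\le2$. Complementation and Lemma~\ref{lem:four} complete (b).

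For (c) we may assume that $\mu_u^2/m$ is large. Outside probability $2e^{-\mu_u/8}$ both $I_u^\pm$ are at least $\mu_u/2$. If also $m_S\le m$, there are at least $\mu_u^2/8$ paths $w\to u\to v$ in $I$ with $w\ne v$ and $w\to v\notin I$. Replacing such a path by $w\to v$ gives an object counted by $\zeta(e_u,e_u)$, and each object arises at most $m$ times. Now use (b).

For (d) let $k'$ be a minimizing cut, and let $W$ be the set of vertices that change sides between the two cuts. By (a), each ordered pair in $W$ is a defect for $k'$ with probability at least $\frac12$. So $|W|(|W|-1)\le4\sigma$. A defect for our cut either is a defect for $k'$ or meets $W$. Taking expectations, $s\le2\sigma+C|W|\sqrt s$.
\end{proof}

We use this cut everywhere except in Proposition~\ref{prop:bounded}.

\section{Rich sides}

For $X\subseteq S$, a \emph{helper} for $X$ is a single defect in $S$ whose ends lie outside $X$ and are joined to $X$ by no defect. A defect can always be switched with a helper for its ends, and both new defects are single. Call $S$ \emph{rich} if $I_v^\pm\le K\sqrt{m_S}$ for all $v\in S$, and every $X\subseteq S$ with $|X|\le6$ has at least $\eta m_S$ helpers.

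Under this degree bound, changing one defect changes the number of helpers by $O(K\sqrt{m_S})$. So if $m_S$ is large, at least $\eta m_S/2$ helpers remain after $O(m_S^{1/4})$ changes, even if $O(m_S^{1/4})$ given vertices must be avoided. We use this without further comment.

\begin{lemma}[Richness]\label{lem:rich}
There are absolute constants $K,\eta>0$ such that
\[
\Pr[m_S\ge J,\ S\text{ is not rich}]\le0.01+o(1)\qquad(J\to\infty).
\]
The term $0.01$ can be omitted if $J\ge s/2$.
\end{lemma}
\begin{proof}
Consider the events $m\le m_S<2m$, where $m>J/2$ is a power of two. Choose $K$ large. By Lemma~\ref{lem:cut}(c), the events with $\max_S\mu_u>K\sqrt m/2$ have total probability at most $C/K^2\le0.01$, and none of them has $m>s/4$. We show that every other $m$ contributes $O(m^{-1/2})$.

\emph{Step 1 (typical properties).} Let $U$ consist of the first $m^3$ vertices of $S$, or all of $S$ if it is smaller. Put $t=\lceil m^{1/20}\rceil$. Call $u$ \emph{heavy} if $u\in U$ and $\mu_u\ge m^{1/10}$, and \emph{light} otherwise. Let $R$ consist of the $t$ heavy vertices with the largest $\mu_u$, or all of them if there are fewer. Outside probability $O(m^{-1/2})$:
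\begin{enumerate}[label=(\roman*)]
\item $I_u^\pm\le1$ for $u\in S\setminus U$;
\item $|I_u^\pm-\mu_u|\le\mu_u/100+t$ for $u\in U$;
\item each vertex sends at most $0.6t$ defects to $R$ and receives at most $0.6t$ from $R$;
\item at most $m/10$ defects lie in $2$-cycles of $I$ with two light vertices.
\end{enumerate}
For (i), suppose that $u\notin U$ has two out-stubs (in-stubs are symmetric). Move one of them to any of the at least $m^3-4m$ vertices of $U$ without stubs. By \eqref{eq:spread} the weight in \eqref{eq:DG} does not decrease, and there are at most $4m^2$ ways back. Properties (ii) and (iii) follow from Lemmas~\ref{lem:SR} and~\ref{lem:cut}(a), with a union bound over $U$. So all degrees are at most $K\sqrt m$, and light degrees are at most $2m^{1/10}$.

For (iv), a defect in a light $2$-cycle can be switched with at least $m/2$ other defects. To go back, choose the surviving arc of the $2$-cycle and one more defect at each of its ends. There are $O(m^{6/5})$ ways to do so. The expected count in (iv) is thus $O(m^{1/5})$, and Markov's inequality applies.

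\emph{Step 2 (creating helpers).} Fix $X\subseteq U$ with $|X|\le6$, assume (i)--(iv), and put $L=\lceil m^{1/100}\rceil$. At least $0.8m$ defects avoid $X\cup R$, have no light end joined to $X$, and are not counted in (iv). Choose $L$ vertex-disjoint ones in order, in at least $(m/2)^L$ ways. Let $W$ consist of their ends and $X\cup R$, so $|W|\le2t$.

To make all chosen defects helpers we must delete at most $25L$ defects. Each of these has a heavy end $v\notin X\cup R$ that is an end of a chosen defect. By symmetry suppose that it is $u\to v$. Write $N(\cdot)$ for in-neighbourhoods in $I$, and put $\alpha=|N(v)|$. By (ii), $|N(r)|\ge0.95\alpha$ for $r\in R$, and $t=o(\alpha)$. Property (iii) will persist with $0.61$ in place of $0.6$. Hence at least $t/3$ vertices $r\in R\setminus X$ have $u\notin N(r)$. By averaging, at least $t/5$ vertices $r'\in R\setminus X$ have $|N(r')\cap N(v)|\le0.8\alpha$. Choose $r$ of the first kind uniformly.
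\begin{itemize}[leftmargin=2em]
\item If $|N(r)\cap N(v)|\le0.9\alpha$, choose $w\in N(r)\setminus(N(v)\cup W)$ and switch $u\to v$ with $w\to r$.
\item Otherwise choose $r'$ of the second kind, $w\in(N(r)\cap N(v))\setminus(N(r')\cup W)$ and $w'\in N(r')\setminus(N(v)\cup W)$. Replace $u\to v$, $w\to r$, $w'\to r'$ by $u\to r$, $w\to r'$, $w'\to v$.
\end{itemize}
There are at least $0.04\alpha$ choices for each of $w,w'$. Afterwards they lie in $N(v)$, so there are at most $t\alpha+t^2\alpha^2$ ways back, the two terms corresponding to the two cases. In each case the congestion is bounded. All degrees are preserved. Among the defects spanned by $X$ and the chosen ends, only $u\to v$ changes.

\emph{Step 3 (counting).} Let $P$ be the probability that (i)--(iv) hold and $X$ has fewer than $3\eta m$ helpers. After Step 2 there are at most $4\eta m$ helpers, and the chosen defects are among them. So $P\,(m/2)^L\le C^L(4\eta m)^L$, and $P\le2^{-L}$ if $\eta$ is small. Take a union bound over the $O(m^{18})$ sets $X$. By (i), adding up to six vertices outside $U$ to $X$ destroys only $O(\sqrt m)$ helpers.
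\end{proof}

\begin{lemma}[Owned pairs]\label{lem:own}
Let $\nu_S=\min_{u\in S}\nu_u$. If $0<\delta\le1/(4K)$ and $J\ge\delta^{-2}$, then
\[
\Pr[m_T\ge J,\ T\text{ is rich},\ \nu_S<\delta^2\sqrt{m_T}]\le C\delta .
\]
The expected number of stubs at vertices $u\in S$ with $\min(o_u^+,o_u^-)<\nu_u/2$ is at most $Cse^{-\nu_S/C}$.
\end{lemma}
\begin{proof}
Let $u$ attain $\nu_S$, and put $m=\max(J,\nu_S^2/\delta^4)$. The event implies $m_T\ge m$. Outside probability $2\delta$ we have $o_u^\pm\le\delta\sqrt m$. Then for at least half of the defects $w\to v$ in $T$, the vertex $u$ owns neither $uw$ in layer $+$ nor $uv$ in layer $-$. Delete such a defect and hand these two pairs to $u$. The result is counted by $\zeta(e_u,e_u)$ and arises at most $4\delta^2m$ times. So this case has probability at most $16\delta^2$. For the second claim, apply Lemma~\ref{lem:SR} conditionally on each possible defect.
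\end{proof}

\section{Even cycles in restricted permutations}

This section is independent of the previous two. Take $m$ \emph{nodes}, each with an entry vertex $\ent(x)$ and an exit vertex $\ext(x)$, and a set of forbidden pairs of vertices. A permutation $\tau$ of the nodes gives each node $x$ the \emph{arc} $\ext(x)\to\ent(\tau x)$. Call $\tau$ \emph{admissible} if its arcs are not loops, occupy distinct unordered pairs, and avoid the forbidden pairs. Switching the arcs of $x$ and $y$ replaces $\tau$ by $\tau\circ(x\,y)$.

A helper for a vertex set $X$ is now an arc whose ends lie outside $X$ and are joined to $X$ by no arc and no forbidden pair. Call $\tau$ \emph{good} if every $X$ with $|X|\le4$ has at least $\xi m$ helpers.

\begin{proposition}\label{prop:perm}
Given $K',\xi,\theta>0$, there are $c>0$ and $m_0$ with the following property. Let $m\ge m_0$ be even, and let every vertex be the entry or exit of at most $K'\sqrt m$ nodes. If a uniform admissible permutation is good with probability at least $\theta$, then it has only even cycles with probability at least $c/\sqrt m$.
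\end{proposition}
\begin{proof}
Constants may depend on $K',\xi,\theta$. As before, a few switchings destroy only $o(m)$ helpers.

\emph{Step 1 (an involution).} For nodes $x\ne y$ write $x_i=\tau^ix$ and $y_i=\tau^iy$. Call the index $i$ \emph{fresh} if neither $\ent(x_{i+1})$ nor $\ent(y_{i+1})$ is an end of the arc of any $x_j$ or $y_j$ with $j<i$. Call it \emph{clean} if it is fresh and switching the arcs of $x_i,y_i$ gives an admissible permutation. The two pairs that this switching would occupy are the \emph{cross pairs} of $i$.

Switching at the first clean index $i$ is an involution. Indeed, $i$ stays clean and the earlier arcs are unchanged. Every altered pair contains a vertex that does not occur earlier, so the status of the earlier indices is also unchanged. Note too that distinct fresh indices have distinct cross pairs.

\emph{Step 2 (waiting time).} Fix $x,y$ and $1\le L\le m^{1/10}$. The \emph{window} consists of the arcs of $x_i,y_i$ for $i<L$. Consider the event that every $X$ with $|X|\le4$ has at least $\xi m/2$ helpers, these $2L$ nodes are distinct, and at most one index below $L$ is clean. We claim that its probability is at most $C/L$.

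For any $i<L$, take two helpers for the ends of the arcs of $x_i,y_i$, vertex-disjoint from each other and from the window. There are at least $(\xi m/4)^2$ choices. Switch the two arcs with these helpers. Then $i$ is clean. An earlier index can become clean only if one of the two deleted window arcs occupied one of its cross pairs. So $i$ is among the first four clean indices, and there are at most $4m^2$ ways back. The claim follows.

Now let $\ell\le\xi m/4$. If $\tau$ is good and $x$ lies on a cycle of length $\ell$, switch the arc of $x_{\ell-1}$ with a helper outside that cycle. There are at least $\xi m/2$ choices. The move is injective given $x$ and $\ell$, since the two switched nodes are then $\tau^{\ell-1}x$ and $\tau^{-1}x$. Hence
\begin{equation}\label{eq:cycle}
\Pr[\tau\text{ good},\ x\text{ on an $\ell$-cycle}]\le\frac2{\xi m}.
\end{equation}
If $L<\ell$ and $y$ is on another cycle, we may require the helper to avoid the window. The move then creates at most one clean index below $L$. By the claim,
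\begin{equation}\label{eq:fail}
\Pr[\tau\text{ good},\ x\text{ on an $\ell$-cycle},\ y\text{ on another cycle of length}>L,\ \text{no clean index}<L]\le\frac C{mL}.
\end{equation}

\emph{Step 3 (typical choices).} By \eqref{eq:cycle} we can fix $\epsilon\le\xi/4$ so that, outside probability $\theta/10$, a good $\tau$ has at most $\xi m/4$ nodes on cycles shorter than $\epsilon m$. Outside probability $o(1)$ it has at most $\log^2m$ cycles. Let $C_0$ be a longest cycle, so $|C_0|\ge\epsilon m$.

Fix a large constant $\ell_0$. Let $C_1,\dots,C_r$ be the other cycles whose length is either odd and greater than $\ell_0$, or at least $\epsilon m$. Choose $x^{(i)}\in C_i$ and $y^{(i)}\in C_0$ uniformly and independently. For a cycle of length $\ell$ use the window length $L(\ell)=\lfloor\min(\ell,\epsilon m)^{1/10}\rfloor$. By \eqref{eq:fail} and the claim in Step 2, the expected number of windows without a clean index is at most
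\[
\sum_{\ell_0<\ell<\epsilon m}\frac{m^2}{\ell\,\epsilon m}\cdot\frac C{mL(\ell)}+\frac{m^2}{(\epsilon m)^2}\cdot\frac C{L(\epsilon m)}\le C\ell_0^{-1/10}+o(1).
\]
Choose $\ell_0$ to make this less than $\theta/10$. By \eqref{eq:cycle}, outside probability $\theta/10$ there are at most $r_0$ cycles of length at most $\ell_0$, where $r_0$ is a constant.

Finally, only $O(m^{7/10}\log^2m)$ choices of $y^{(i)}$ make the $y$-part of its window share a vertex with another window. So outside probability $o(1)$ this happens for no $i$. All these properties hold together with probability at least $\theta/2$.

\emph{Step 4 (merging).} Switch at the first clean index of every window. Each cross pair contains a vertex from the $y$-part of its own window, so the switchings do not affect one another. They merge $C_0,\dots,C_r$ into the unique longest cycle of a permutation $\tau'$. By Step 1, $\tau'$ and the pairs $(x^{(i)},y^{(i)})$ determine $\tau$.

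Put $\ell_i=|C_i|$ and $n_0=|C_0|$. Then $x^{(i)}=\tau'^{\,\ell_i}y^{(i)}$, and the intervals of $\ell_i$ nodes starting at the $y^{(i)}$ are disjoint. For $r\ge1$, such labelled intervals can be placed on the merged cycle in at most $m(n_0+r)^{r-1}\le2n_0^r/\epsilon$ ways. Each choice had probability $\prod_i(\ell_in_0)^{-1}$. So the congestion is at most
\[
\frac2\epsilon\sum_{r\ge0}\frac1{r!}\Bigg(\sum_{\substack{\ell\le m\\ \ell\text{ odd or }\ell\ge\epsilon m}}\frac1\ell\Bigg)^{r}\le C\exp\big(\tfrac12\log m\big)=C\sqrt m .
\]

\emph{Step 5 (short cycles).} The longest cycle now has at least $(1-\xi/4)m$ nodes. There are at most $r_0$ other odd cycles, each of length at most $\ell_0$. Merge each of them into the longest cycle by switching one of its arcs with a helper on that cycle. There are at least $\xi m/2$ choices and at most $\ell_0m$ ways back, so the total congestion is bounded. All other cycles are now even. The longest is even too, because $m$ is even.
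\end{proof}

\section{Trails and links}

The \emph{oriented part} of $\omega$ consists of the arcs not in $2$-cycles. A \emph{transition system} matches its incoming and outgoing arcs at every vertex, and so splits it into closed trails. The following is the correspondence of \cite[Lemma~9.1]{Meh26}, counted without loss.

\begin{lemma}[Euler colouring]\label{lem:euler}
For a uniform transition system of $\omega$, we have $\Pr[\text{all trails are even}]=G^2/D$.
\end{lemma}
\begin{proof}
Fix edge-disjoint graphs $H$ and $U$ with $\deg H+\frac12\deg U=d$. Eulerian orientations of $U$ correspond to digraphs with $2$-cycles $H$ and oriented part on $U$. Red--blue colourings of $U$ that are balanced at every vertex correspond to pairs of graphs with intersection $H$ and symmetric difference $U$.

A pairing of the edges at each vertex splits $U$ into, say, $r$ closed trails. It is compatible with $2^r$ orientations. It is compatible with $2^r$ colourings if all trails are even, and with none otherwise. Every orientation and every colouring is compatible with $\prod_v(\frac12\deg_Uv)!$ pairings. Divide by this number and sum over $H$ and $U$.
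\end{proof}

Let $\Delta$ be the set of arcs of the oriented part that join the two sides. Thus $u\to v$ lies in $\Delta$ exactly when $v$ owns $uv$ in layer $+$ and $u$ owns it in layer $-$. The digraph $I\cup\Delta$ has equal in- and out-degrees $\kappa_v\le o_v^++I_v^-$. A \emph{wiring} matches its incoming and outgoing arcs at every vertex. We choose it uniformly, so a wired digraph has probability proportional to $\prod_v1/\kappa_v!$.

Following the wiring from an in-stub through zero or more arcs of $\Delta$ leads to an out-stub. This route is a \emph{link}. When two defects on one side are switched, all stubs keep their places in the wiring. So neither the links nor the probability change.

Delete the $2$-cycles of $I$ one at a time, joining at each of their vertices the arcs that were wired to them. This turns the wiring into a uniform transition system on the oriented part, which consists of $\Delta$ and the single defects. We always use this transition system. A link between two single defects is unaffected by the deletions. A closed trail crosses the cut an even number of times, so its parity is that of its number of defects.

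In the rest of this section, $\cE$ is the event that $J\le m_A\le m_B$ and both sides are rich, where $J$ is a sufficiently large absolute constant. Call a pair $(h,g)$ of out-stubs, at $u\in S$ and $v\in T$, \emph{eligible} if $v$ owns $uv$ in both layers and $o_u^+\ge\gamma_1\sqrt{m_T}$.

\begin{lemma}[Eligible pairs]\label{lem:elig}
There is an absolute $\gamma_1>0$ such that on $\cE$, outside probability $0.01$, one of the two orderings $(S,T)$ has at least $\gamma_1m_Sm_T$ eligible pairs.
\end{lemma}
\begin{proof}
Give the pair $uv$ the weight $I_u^+I_v^+$. Let $\Phi$ be the total weight of the pairs with the same owner in both layers. We first show that
\begin{equation}\label{eq:Phi}
\Pr[\cE,\ \Phi<\epsilon m_Am_B]\le C\epsilon+o(1)\qquad(J\to\infty).
\end{equation}
Call $(u,v)\in S\times T$ \emph{favourable} if $\Pr[u\text{ owns }uv]\le\frac12$; this probability is the same in both layers. For one of the two orderings, the favourable pairs have weight at least $m_Sm_T/2$. Fix that ordering, and a power of two $m$ with $m\le m_T<2m$.

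Let $t=\lceil m^{1/10}\rceil$. Let $R_u$ consist of the first $t$ vertices $r\in T$ with $(u,r)$ favourable, or all of them if there are fewer. Call $u$ \emph{bad} if in some layer it owns more than $0.6t$ of its pairs with $R_u$. By Lemma~\ref{lem:SR}, the expected number of out-stubs at bad vertices is at most $Cse^{-t/C}$. Since $s\le4mm_S$, there are at most $m_S/8$ of them outside probability $Cme^{-t/C}$. These probabilities sum over $m$ to $o(1)$. So the favourable pairs with $u$ not bad and $v\notin R_u$ have weight at least $m_Sm_T/4$.

Take such a pair. In each layer in which $u$ owns $uv$, proceed as follows; we describe layer $+$. Choose one of the at least $0.4t$ vertices $r\in R_u$ that own $ur$. Hand $uv$ to $v$ and $ur$ to $u$. Then restore the constraints.
\begin{itemize}[leftmargin=2em]
\item If originally $o_v^+\ge o_r^+$, balance the pairs owned by $v$ and $r$, ignoring those with $u$.
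\item Otherwise $I_r^+>I_v^+$, because $r$ precedes $v$. Choose a defect $r\to w$ and a helper $y\to y'$ for $\{v,w\}$, and replace them by $v\to y'$ and $y\to w$. There are at least $I_r^+\eta m_T/2$ choices and at most $(I_v^++1)m_T$ ways back.
\end{itemize}
For fixed $(u,v)$ the congestion is bounded. Afterwards $v$ owns $uv$ in both layers, and the weight of $uv$ has not decreased. The numbers $m_S,m_T$ are unchanged, and $\Phi$ has changed by $o(m_Sm_T)$. Sum over $(u,v)$ with weights and divide by $m_Sm_T$. This gives \eqref{eq:Phi}.

Fix a small $\epsilon$, and a small $\delta$ in Lemma~\ref{lem:own}. We may assume that $\Phi\ge\epsilon m_Am_B$, and that $\nu_S\ge\delta^2\sqrt{m_T}$ for both orderings. For one ordering, the pairs owned twice by their end in $T$ have weight at least $\Phi/2$. Now $s\le2m_S\nu_S^2/\delta^4$ and $\nu_S\ge\delta^2\sqrt J$. So by Lemma~\ref{lem:own} and Markov's inequality, outside probability $o(1)$ at most $\epsilon m_S/4$ out-stubs lie at vertices with $o_u^+<\nu_S/2$. Take $\gamma_1=\min(\epsilon/4,\delta^2/2)$.
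\end{proof}

\begin{lemma}[Number of links]\label{lem:links}
There is an absolute $\gamma>0$ such that on $\cE$, outside probability $0.02$, each side $S$ has at least $\gamma m_S$ links from $S$ to $B$.
\end{lemma}
\begin{proof}
Let $(h,g)$ be eligible, at $u\in S$ and $v\in T$, and let $g$ be the tail of $v\to w$. We describe a move that extends the link ending at $g$ so that it ends at $h$.

Choose uniformly a pair $uz$ owned by $u$ in layer $+$, and a helper $y\to y'$ for $\{z,w\}$. In layer $+$ hand $uv$ to $u$ and $uz$ to $z$. Replace the defects $v\to w$, $y\to y'$ by $z\to y'$, $y\to w$. Now $v\to u$ is a new arc of $\Delta$, and it takes the place of $g$ in the wiring at $v$. The vertex $z$ has gained an out-stub. There are two cases.
\begin{enumerate}[label=(\alph*)]
\item The arc $z\to u$ was in $\Delta$ and has disappeared. The new stub takes its place at $z$, and $v\to u$ takes its place at $u$.
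\item The arc $u\to z$ is new in $\Delta$. Insert it and the new stub into the wiring at $z$, uniformly among the $\kappa_z+1$ ways: wired to each other, or spliced into an existing transition. At $u$, wire $v\to u$ to $u\to z$.
\end{enumerate}
Finally, if necessary, exchange two transitions at $u$ so that $v\to u$ is wired to $h$.

Only $O(1)$ links change. For fixed $h$, $z$ and insertion, the link ending at $g$ is disturbed at $u$ or $z$ for at most one $g$. For every other $g$, the link now ending at $h$ starts where the link ending at $g$ started.

The output and $h$ determine $u$ and $v$. The two new defects can be chosen in at most $m_T^2$ ways. In case (a), the last exchange can be undone in at most $\kappa_u$ ways, and input and output are equally probable. In case (b) it is undone uniquely, and the input is $(\kappa_u+1)(\kappa_z+1)$ times as probable as the output. So for fixed $h$ the congestion, summed over $g$, is at most
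\begin{equation}\label{eq:cong}
\frac{m_T^2(\kappa_u+1)}{o_u^+\,\eta m_T}\le Cm_T\big(1+\sqrt{m_S/m_T}\big).
\end{equation}

Let $q$ be the number of links from $A$ to $B$. There are also $q$ links from $B$ to $A$, and $m_S-q$ from $S$ to $S$. If the conclusion fails, then either $q<\gamma m_A$ or $m_B-q<\gamma m_B$. In the first case call the links between different sides \emph{rare}. In the second, $m_A\ge m_B/2$ and $m_A-q\le m_B-q<2\gamma m_A$, and we call the links within one side rare. In either case at most $2\gamma m_A$ rare links end on each side.

Assume the conclusion of Lemma~\ref{lem:elig}, and let $\gamma$ be small. Then at least $\gamma_1m_Sm_T/2$ eligible pairs, on average over the random choices, have a link at $g$ that is neither rare nor disturbed. For these, the move makes the link at $h$ rare. So there are at most $2\gamma m_A+O(1)$ possibilities for $h$ in the output. Since $(1+\sqrt{m_S/m_T})\,m_A\le2m_S$, the bound \eqref{eq:cong} shows that this situation has probability at most $C(\gamma+1/J)$.
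\end{proof}

Call a helper \emph{strong} if the link starting at its head ends at the tail of a single defect in $B$. Number the stubs at each vertex in a uniformly random order. The \emph{frame} consists of the ownerships, the numbered stubs and the wiring. Given the frame, the defects form a uniform matching of out-stubs to in-stubs within each side, subject to having no loops or repeated arcs.

\begin{lemma}[Strong helpers]\label{lem:strong}
There is an absolute $\eta'>0$ such that on $\cE$, outside probability $0.03$, every set of at most four vertices on a side $S$ has at least $\eta'm_S$ strong helpers.
\end{lemma}
\begin{proof}
Condition on a frame satisfying Lemma~\ref{lem:links}, and put $m=m_S$. Vertices without stubs are irrelevant, so there are $O(m^4)$ sets $X$ to consider. Fix one, and suppose that $\cE$ holds and $X$ has fewer than $\eta'm$ strong helpers. Choose in order $L=\lceil m^{1/100}\rceil$ links from $S$ to $B$ that start outside $X$. There are at least $(\gamma m/2)^L$ choices.

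Perform three rounds of switchings. Always use helpers that avoid $X$, the ends of the chosen links, and all earlier helpers.
\begin{enumerate}
\item Switch each defect between $X$ and the first vertex of a chosen link with a helper for its ends. Given these ends, there are at most $K^2m$ ways back.
\item Switch the defect leaving each chosen link with a helper for its ends. There are at most $m_B$ ways back.
\item Switch the defect entering each chosen link with a helper for $X$ and its ends. There are at most $m$ ways back.
\end{enumerate}
Each of these $O(L)$ switchings has bounded congestion. All new defects are single, so every chosen link is now entered by a strong helper for $X$. There are at most $2\eta'm$ strong helpers in the result. The conditional probability is therefore at most $(C\eta'/\gamma)^L\le2^{-L}$, if $\eta'$ is small.
\end{proof}

Call a trail \emph{pure} if it contains a defect of $A$ and none of $B$.

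\begin{proposition}[Two large sides]\label{prop:two}
There are absolute constants $J$ and $\theta_1>0$ with the following property. If $\Pr[J\le m_A\le m_B]\ge\frac14$, then with probability at least $\theta_1$ there is no pure trail, $m_B\ge s/2$, the side $B$ is rich, and every set of at most four vertices of $B$ has at least $\eta'm_B$ strong helpers.
\end{proposition}
\begin{proof}
With probability at least $0.19$, both $\cE$ and the conclusion of Lemma~\ref{lem:strong} hold. On this event let $N$ be the number of defects on pure trails, and put $N=0$ elsewhere. Switch one of these defects with a strong helper in $A$ for its ends. This inserts its trail into a trail that is not pure.

One of the two new defects determines the other: the other is the last defect of $A$ before the next defect of $B$ along the trail. So there are at most $m_A$ ways back, and $\E N\le1/\eta'$. Hence $N\le100/\eta'$ outside probability $0.01$. Repeating the switching at most $100/\eta'$ times removes all pure trails with bounded congestion. The frame and the defects of $B$ are unchanged.
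\end{proof}

\section{Few defects on one side}

For any cut, put $Q_x(S,S')=\sum_{u\in S,\,v\in S'}\beta(x+e_u+e_v)$. We think of $e_u$ and $e_v$ as \emph{loose} stubs, not yet part of a defect.

\begin{lemma}[Two loose stubs]\label{lem:curv}
If $\rho+x\ge0$, then $Q_x(A,B)^2\le8\,Q_x(A,A)\,Q_x(B,B)$.
\end{lemma}
\begin{proof}
Write $\beta_{uv}=\beta(x+e_u+e_v)$ and $o_v=\rho_v+x_v+2\ge2$. In an assignment counted by $\beta_{ab}$, hand the pair $ab$ to its other end. This is a bijection that shows
\[
Q_x(A,B)=\sum_{v\in A\cup B}o_v\beta_{vv}.
\]
For fixed $b\in B$, handing over two pairs owned by $b$ gives $o_b(o_b-1)\beta_{bb}\le Q_x(A,A)$. Also $\beta_{bb'}\ge\sqrt{\beta_{bb}\beta_{b'b'}}$ by \eqref{eq:lc}. Therefore
\[
\sum_{b\in B}o_b\beta_{bb}\le\sqrt{2Q_x(A,A)}\sum_{b\in B}\sqrt{\beta_{bb}}\le\sqrt{2Q_x(A,A)Q_x(B,B)} .
\]
The same bound holds for the sum over $A$.
\end{proof}

\begin{proposition}[One small side]\label{prop:small}
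For every $J$ there is $c_J>0$ such that, if $s$ is large in terms of $J$ and $\Pr[m_A\le J]\ge\frac14$, then $\Pr[m_A=0]\ge c_J$.
\end{proposition}
\begin{proof}
Here $o(1)$ refers to $s\to\infty$, and we may assume $A\ne\emptyset$. On the event $m_A\le J$, the side $B$ is rich outside probability $o(1)$. Lemma~\ref{lem:own} then gives $\nu_A\ge\sqrt s/C$. So, outside probability $o(1)$, each end of a defect in $A$ owns at least $\sqrt s/C$ pairs in each layer. Assume both properties. Put $N=\lceil\sqrt s/(100K)\rceil$, and let $\Lambda=\Lambda(J)$ be large.

\emph{Case 1: fewer than $N$ vertices $b\in B$ have $\nu_b\le\Lambda$.} These vertices meet at most $s/50$ defects. By Lemma~\ref{lem:SR}, outside probability $Ce^{-\Lambda}$ there are at least $s/2$ defects $b\to b'$ with $o_b^+\ge1$ and $o_{b'}^-\ge1$.

Let $P_j=\Pr[m_A=j]$, with $1\le j\le J$. Delete one such defect and one defect of $A$. The remaining digraph $I'$ satisfies $\rho+I'^\pm\ge0$. Sum over the resulting $I'$, and apply Lemma~\ref{lem:curv} in both layers and then Cauchy--Schwarz:
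\[
\frac s2\big(P_j-Ce^{-\Lambda}-o(1)\big)D\le8\sqrt{\Sigma_A\Sigma_B},\qquad \Sigma_S=\sum_{I'}Q_{I'^+}(S,S)\,Q_{I'^-}(S,S).
\]
Each term of $\Sigma_S$ has two loose out-stubs and two loose in-stubs, which we group into two out--in pairs $(u,v)$.

In $B$, absorb each pair by replacing a helper $y\to y'$ for $\{u,v\}$ with $u\to y'$ and $y\to v$. There are at least $(\eta s/4)^2$ choices and at most $s^4$ ways back. So $\Sigma_B\le Cs^2P_{j-1}D$.

In $A$, move each loose stub that lies beyond the first $2J+4$ vertices to a vertex without stubs among the $2J+4$ preceding it. By \eqref{eq:spread} the weight does not decrease, and the number of preimages is bounded in terms of $J$. A pair containing a moved stub can be added as a new defect. The remaining loose stubs lie on the first $2J+4$ vertices. So Lemma~\ref{lem:cut}(b) gives $\Sigma_A\le C_JD$.

Thus $P_{j-1}\ge(P_j-Ce^{-\Lambda}-o(1))_+^2/C_J$, where $C_J$ does not depend on $\Lambda$. Start from a $j\le J$ with $P_j\ge1/(4J+4)$, take $\Lambda$ large enough, and iterate.

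\emph{Case 2: there is a set $B_0\subseteq B$ of $N$ vertices with $\nu_b\le\Lambda$.} Outside probability $0.1$, the vertices of $B_0$ own at most $20\Lambda N$ pairs in each layer. We remove the defects of $A$ one at a time; the bound persists with $21$ in place of $20$. Consider the tail $a$ of a defect in layer $+$, or its head $a$ in layer $-$. At least $3N/4$ vertices of $B_0$ own at most $84\Lambda$ pairs each in that layer.

If $a$ owns at least $N/4$ of its pairs with these vertices, hand over a random one of them. Otherwise $a$ fails to own at least $N/2$ of its pairs with $B_0$, which is true of at most $42\Lambda$ vertices. Then hand over a random one of all the pairs that $a$ owns. In both cases there are at least $\sqrt s/C$ choices. Given the output and the receiving vertex, there are $O(\Lambda)$ possibilities for $a$.

Delete the defect, and absorb the two loose stubs at the receiving vertices with a helper, as in Case 1. There are at least $s^2/C$ choices in all and $O(\Lambda^2s^2)$ ways back. So we reach $m_A=0$ with congestion bounded in terms of $J$.
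\end{proof}

\begin{proposition}[Bounded splittance]\label{prop:bounded}
We have $D\le C_\sigma G^2$, where $C_\sigma$ depends only on $\sigma(d)$.
\end{proposition}
\begin{proof}
Use a cut that minimizes $s_k$, so $s=2\sigma$. Since $s_{k+1}-s_k=2(k-d_{k+1})$, we have $\rho\ge0$. Let $n_j$ be the sum of $\beta(x)$ over all $x\ge0$ with total $j$ on $A$ and $s-j$ on $B$. By \eqref{eq:DG}, $D\le s!\,(\sum_jn_j)^2$. Lemma~\ref{lem:curv} and Cauchy--Schwarz give $n_j^2\le8s^4n_{j-1}n_{j+1}$ for $0<j<s$. Iterating from a largest term, $\max_jn_j\le C_s\max(n_0,n_s)$. By symmetry it suffices to show that $n_0\le C_sG$.

So let all $s$ loose stubs lie in $B$. Move each stub beyond the first $s$ vertices to a vertex without stubs among the $s$ preceding it. By \eqref{eq:spread} this costs a factor depending only on $s$. Pair the stubs arbitrarily. We absorb the pairs into a graph $F$ as in \eqref{eq:DG}, starting from the empty graph.

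Let the next pair be at $b$ and $b'$. If $b\ne b'$ and $bb'\notin F$, add the edge $bb'$. This always applies when one of the two stubs was moved. Otherwise $b$ and $b'$ each own at least two pairs. Choose $a\ne a'$ such that $b'$ owns $ab'$ and $b$ owns $a'b$. If $aa'\notin F$, hand over both pairs and add $aa'$ to $F$.

If $aa'\in F$, hand over only $ab'$. Now $a$ and $b$ each have a loose stub, so together they own at least $\deg_Fa+\deg_Fb+2$ pairs. Hence one of them owns a pair, other than $ab$, whose other end $w$ is not joined in $F$ to the other of $a,b$. Hand that pair to $w$, and add the missing edge to $F$.

At the end we have an object counted by $G$. Every vertex involved either is one of the first $s$ vertices of $B$ or is an end of an edge of the final $F$. There are at most $2s$ such vertices, so the number of preimages is bounded in terms of $s$.
\end{proof}

\section{Proof of the main theorem and its consequences}

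\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is immediate from Lemma~\ref{lem:euler}. For the lower bound, Proposition~\ref{prop:bounded} lets us assume that $\sigma$, and hence $s$, is large. By Lemmas~\ref{lem:euler} and~\ref{lem:cut}(d), it suffices to show that all trails are even with probability at least $1/(C\sqrt s)$.

Call a single defect of $B$ \emph{marked} if an even number of defects of $A$ lie between it and the next defect of $B$ on its trail. Strong helpers in $B$ are marked. If $m_A=0$, every single defect is marked.

Let $J$ be as in Proposition~\ref{prop:two}. After exchanging the sides if necessary, either $\Pr[J\le m_A\le m_B]\ge\frac14$ or $\Pr[m_A\le J]\ge\frac14$. Apply Proposition~\ref{prop:two} in the first case, and Proposition~\ref{prop:small} with Lemma~\ref{lem:rich} in the second. We obtain absolute constants $\theta,\xi>0$ such that, with probability at least $2\theta$:
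\begin{enumerate}[label=(\roman*)]
\item there is no pure trail, and $I_v^\pm\le K\sqrt s$ on $B$;
\item every set of at most four vertices of $B$ has at least $\xi s$ marked helpers.
\end{enumerate}

Condition on the frame, the $2$-cycles of $I$, the defects of $A$ and the unmarked defects of $B$. These data determine whether (i) holds. With probability at least $\theta$, they satisfy (i) and give (ii) conditional probability at least $\theta$. Fix such data.

Take as nodes the pieces of trail between consecutive marked defects. These pieces are determined by the data. Forbid the pairs in $B$ that carry a $2$-cycle or an unmarked defect. The marked defects then form a uniform admissible permutation of $m$ nodes, with $\xi s\le m\le s$.

By (i), the parity of each trail is that of its number of marked defects. The total number of single defects is even, so $m$ is even. Proposition~\ref{prop:perm} applies with $K'=2K/\sqrt\xi$. It shows that all trails are even with conditional probability at least $c/\sqrt m\ge c/\sqrt s$.
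\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Since $M\le n^2$, the loss in Theorem~\ref{thm:main} is at most $\exp(Cn\log(2+M/n))$, which is the conjectured bound. Let $g^\star$ be the entropy of the $\beta$-model. Theorems~4.2 and~6.1 of \cite{Meh26} state that
\[
G=e^{g^\star}\pi(d),\qquad D\ge e^{2g^\star}(7e)^{-n}\prod_i(1+d_i)^{-1}.
\]
Together with Theorem~\ref{thm:main} they give the bound on $\pi(d)$. The last statement is proved in \cite[Cor.~10.4]{Meh26} under the assumption of the conjecture.
\end{proof}

\section{Sharpness and consistency checks}\label{sec:checks}

\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
Sequence & $\sigma(d)$ & $G/\sqrt D$\\
\midrule
$(1,\dots,1)$ & $M-1$ & $\sim e^{1/2}(\pi M)^{-1/4}$\\
$d_{\max}=o(M^{1/4})$ & $\sim M$ & $\sim e^{1/2}(\pi M)^{-1/4}$ \cite[Thm.~7.1]{Meh26}\\
split sequences & $0$ & $1$, by \eqref{eq:DG}\\
\bottomrule
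\end{tabular}
\end{center}
In the first row $G=(2M-1)!!$ and $D\sim(2M)!/e$. So the exponent $1/4$ cannot be improved, either for $M$ or for $\sigma$. The last row shows that the upper bound is attained.

We have not optimized $c_0$. We also do not prove the reverse inequality $G\le C(1+\sigma)^{-1/4}\sqrt D$, which would determine $G/\sqrt D$ up to a constant for each individual sequence.

\end{document}
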